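\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact sum rules for Jacobi matrices: general potentials and any number of cuts}
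\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a polynomial potential $V$, Gamboa, Nagel and Rouault proved a sum rule when the equilibrium measure has one cut. For several cuts they obtained a finiteness criterion, with a bounded remainder left undetermined. We prove an exact sum rule with no condition on the support, for a class containing every locally Lipschitz confining potential. The energy of a long truncation of a Jacobi matrix is asymptotically the sum of two copies of the spectral functional, one for each end of the truncation. The remainder comes from the far end. We compute it from the Jacobi coefficients, in closed form when there are finitely many cuts. In the one-cut case this confirms the expectation of those authors that their sum rule extends to potentials with logarithmic terms. The proofs are deterministic.
\end{abstract}

\section{Introduction}

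A compactly supported probability measure $\mu$ on $\R$ is determined by the recursion coefficients $a_k,b_k$ of its orthonormal polynomials, that is, by its Jacobi matrix $T$. A sum rule computes from these coefficients a spectral quantity made of two nonnegative parts: a relative entropy with respect to a reference measure, and a penalty for the outlying atoms of $\mu$. The model is the theorem of Killip and Simon \cite{KS}, whose reference measure is the semicircle law. The resulting equivalence between a coefficient condition and a spectral condition is called a \emph{gem} in \cite{Simon}. Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} allowed the semicircle law to be multiplied by a nonnegative polynomial.

Gamboa, Nagel and Rouault \cite{GNR16} recognized the two sides as expressions of a single large deviation rate function. This attaches to a confining potential $V$ a reference measure $\mu_V$ and a spectral functional $\cI(\mu)$. It also suggests that the coefficient side is the suitably normalized limit of $\tr V(T_N)-2\sum_{k<N}\log a_k$, where $T_N$ is the $N\times N$ truncation of $T$. In \cite{GNR} they proved this for polynomial $V$ when $\mu_V$ lives on one interval. For several intervals they proved a gem, but their identity contains a remainder $\xi_{N,K}$ for which they have only a bound, depending on the size $K$ of the support of $\mu$. They argued on a quartic example that some remainder is needed, and they expected the one-cut identity to hold for more general potentials, in particular with logarithmic terms. Their recent work on the unit circle \cite{GNR25}, which builds on \cite{BSZ}, again concerns polynomial potentials and gives a gem in the multi-cut case.

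Other results for sets with gaps use reference measures tied to the set. The Killip--Simon theorem was extended to periodic spectra by Damanik, Killip and Simon \cite{DKS} and to all finite gap sets by Yuditskii \cite{Yud}. For the equilibrium measure without external field there are Szeg\H{o} theorems on finite gap sets \cite{CSZ2}, homogeneous sets \cite{PY} and Parreau--Widom sets \cite{Chr}, with recent bounds and converses by Alpan and Zinchenko \cite{AZ}.

We determine the remainder, and we remove both the polynomial assumption and all assumptions on the support of $\mu_V$. The main result is Theorem \ref{thm:main}. With $\cH(T_N)$ the above energy, normalized by explicit constants, it states that
\[
\cH(T_N)\longrightarrow \cI(\mu)+\cI(\nu)
\]
along every subsequence on which the spectral measure of $T_N$ at its \emph{last} basis vector converges to $\nu$. From it we obtain a gem with a constant independent of $\mu$ (Theorem \ref{thm:gem}) and an exact sum rule for arbitrary supports (Theorem \ref{thm:general}). For finitely many cuts, the remainder is an explicit function of a fixed number of coefficients (Theorem \ref{thm:multi}). It can be omitted for all $\mu$ exactly when there is one cut, and for generic harmonic measures of the cuts it disappears under Ces\`aro averaging (Corollary \ref{cor:plain}).

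Several ingredients are classical. The use of semicontinuity of the entropy comes from \cite{KS}, and its weighted form appears in \cite{NPVY}. The approximating measures of Section \ref{sec:bulk} are variants of those of Carmona \cite{Car}. Writing a sum over the zeros of a polynomial as a logarithmic integral is standard in potential theory; see for instance \cite{AZ}. The fact that right limits are reflectionless is Remling's theorem \cite{Rem}, although the case we need drops out of the proof. The step that produces an equality is to optimize a complex boundary condition at the far end of $T_N$, separately at each energy.

\section{Notations and definitions}

\subsection{Tridiagonal matrices and right limits}

Throughout, $\mu$ is a probability measure on $\R$ with compact, infinite support. We write $\Delta$ for the convex hull of its support and $w$ for the Lebesgue density of its absolutely continuous part. Its Jacobi matrix $T$ has entries $T_{k,k}=b_k$ and $T_{k,k+1}=T_{k+1,k}=a_k>0$ for $k\ge1$, and $\mu$ is the spectral measure of $(T,e_1)$. For an interval of integers $\Lambda$, let $T_\Lambda$ be the block of $T$ with indices in $\Lambda$. Its spectrum lies in $\Delta$. We put $T_N=T_{[1,N]}$ and
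\[
D_N(z)=\frac{\det(z-T_N)}{a_1\cdots a_{N-1}},\quad
m_N(z)=(T_N-z)^{-1}_{N,N},\quad
\tau_N(z)=a_N^2\,(T_{[N+1,\infty)}-z)^{-1}_{N+1,N+1}.
\]
Thus $m_N(z)=\int (x-z)^{-1}d\nu_N(x)$, where $\nu_N$ is the spectral measure of $(T_N,e_N)$. A \emph{Herglotz function} is an analytic map of the upper half-plane $\C_+$ into itself. On $\R$ it is understood through its boundary values, which are finite and nonzero almost everywhere.

Let $\cN$ be an infinite set of positive integers. We write $T\to J$ along $\cN$, and call $J$ a \emph{right limit}, if $a_{N+k}\to\alpha_k$ and $b_{N+k}\to\beta_k$ along $\cN$ for each $k\in\Z$, and $J$ is the tridiagonal matrix on $\ell^2(\Z)$ with these coefficients. By compactness, every infinite set contains such an $\cN$. If $f$ is continuous on $\Delta$ and the endpoints of $\Lambda_N-N$ converge to those of $\Lambda$, then
\begin{equation}\label{eq:local}
f(T_{\Lambda_N})_{N+k,N+k}\longrightarrow f(J_\Lambda)_{k,k}\qquad(k\in\Lambda)
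\end{equation}
along $\cN$. This is clear for polynomials and follows in general by uniform approximation.

For a bounded two-sided $J$, let $J^-=J_{(-\infty,0]}$, let $\nu_J$ be the spectral measure of $(J^-,e_0)$, and let $w_J$ be the density of its absolutely continuous part. Set
\[
m_J(z)=(J^--z)^{-1}_{0,0},\qquad
\tau_J(z)=\alpha_0^2\,(J_{[1,\infty)}-z)^{-1}_{1,1},\qquad
G_J(z)=(J-z)^{-1}_{1,1}.
\]
If $T\to J$, then \eqref{eq:local} shows that the measures representing $m_N$ and $\tau_N$ converge weakly to those representing $m_J$ and $\tau_J$. In particular, the functions converge locally uniformly on $\C_+$.

\subsection{Assumptions on the potential}

We work with the potentials of \cite{GNR}. That is, $V:\R\to(-\infty,+\infty]$ is finite on an interval $(b^-,b^+)$, continuous on its closure and infinite elsewhere, and $\liminf V(x)/(2\log|x|)>1$ at each infinite endpoint. The energy
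\[
\mathcal E(\sigma)=\int V\,d\sigma-\iint\log|x-y|\,d\sigma(x)\,d\sigma(y)
\]
has a unique minimizer $\mu_V$ among probability measures, and its support $I$ is a compact subset of the interval $\{V<\infty\}$. Put
\[
U(x)=2\int\log|x-y|\,d\mu_V(y).
\]
There is a constant $c_V$ such that $V-U\ge c_V$ outside a set of capacity zero and $V-U\le c_V$ on $I$; see \cite[Theorem I.1.3]{ST}. We call $V$ \emph{admissible} if
\begin{itemize}
\item[(H1)] $\mu_V$ has a Lebesgue density $\rho$ with $\int\rho\log^+\!\rho\,dx<\infty$;
\item[(H2)] $V$ has bounded variation on every compact subinterval of $\{V<\infty\}$.
\end{itemize}
The next statement is proved in the appendix.

\begin{prop}\label{prop:pot}
\begin{enumerate}
\item If $V$ is absolutely continuous with $V'\in L^2$ on every compact subinterval of $\{V<\infty\}$, then $V$ is admissible.
\item Under {\rm(H1)}, $U$ is continuous on $\C$ and has locally bounded variation on $\R$.
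\item If {\rm(H1)} holds, $V$ is real analytic on $(b^-,b^+)$ and $I$ is a finite union of intervals, then $\rho>0$ almost everywhere on $I$.
\end{enumerate}
\end{prop}

For admissible $V$ we define
\[
F=V-U-c_V,\qquad Z=\{F=0\},\qquad h_V=\int\log(2\pi\rho)\,d\mu_V .
\]
By the proposition, $F$ is nonnegative and lower semicontinuous on $\R$. It is continuous and of bounded variation on compact subintervals of $\{V<\infty\}$. The set $Z$ is compact and contains $I$. Off $I$, the function $F$ is the $\mathcal F_V$ of \cite{GNR}. The control condition (A2) of that paper corresponds to $Z=I$; we impose it only where stated.

\section{Sum rules}

The spectral side of all our identities is
\[
\cI(\mu)=\cK(\mu_V\,|\,\mu)+\sum_{\lambda\in\supp\mu}F(\lambda)\in[0,\infty],
\qquad \cK(\mu_V\,|\,\mu)=\int\log\frac{\rho}{w}\,d\mu_V .
\]
The sum is the supremum of its finite subsums, and the same definition applies to any probability measure. Note that $\cI(\mu_V)=0$. On the coefficient side we use
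\[
\cH(T_N)=\tr V(T_N)-2\sum_{k=1}^{N-1}\log a_k-Nc_V+2h_V .
\]
If $T^V$ is the Jacobi matrix of $\mu_V$, the quantity studied in \cite{GNR} is
\[
\cU_N(\mu)=\tr V(T_N)-\tr V(T_N^V)-2\sum_{k=1}^{N-1}\log(a_k/a_k^V)=\cH(T_N)-\cH(T_N^V).
\]

\subsection{A gem for admissible potentials}

Let
\[
C_V=2h_V+\log\frac{(\operatorname{diam}Z)^2}{8}+\sum_{\Omega}\sup_\Omega F ,
\]
where $\Omega$ runs over the bounded components of $\R\setminus Z$. This is finite because $F$ has bounded variation on the convex hull of $Z$.

\begin{thm}\label{thm:gem}
Let $V$ be admissible. For every $\mu$ with compact, infinite support,
\[
\cI(\mu)-C_V\le\liminf_{N\to\infty}\cU_N(\mu)\le\limsup_{N\to\infty}\cU_N(\mu)\le\cI(\mu)+C_V .
\]
Moreover, $\sup_N\cU_N(\mu)<\infty$ if and only if
\[
\sum_{\lambda\in\supp\mu}F(\lambda)<\infty\qquad\text{and}\qquad\int\log w\,d\mu_V>-\infty .
\]
\end{thm}

For polynomial $V$, the equivalence is \cite[Theorem 3.1]{GNR}.

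\begin{rem}
1. Take any compactly supported probability density $\rho$ with $\rho\log^+\!\rho\in L^1$. Take also any continuous $F\ge0$ of locally bounded variation which vanishes on $\supp\rho$ and grows faster than $\log|x|$. Then $V=U+F$ has equilibrium measure $\rho\,dx$ by \cite[Theorem I.3.3]{ST}, and it is admissible by the proof of Proposition \ref{prop:pot}(2). So every such reference measure is covered, including those with infinitely many gaps.

2. Assumption (H2) cannot be dropped. Let $\mathrm{SC}$ be the semicircle law on $[-2,2]$ and $\mu=\frac12\mathrm{SC}+\sum_{j\ge1}2^{-j-1}\delta_{2+2^{-j}}$. For $V_0(x)=x^2/2$ we have $\cI(\mu)<\infty$ and $\cU_N(\mu)\ge0$. Choose disjoint neighborhoods of $2k^3$ atoms, each containing no other support point. For large $N$ each contains an eigenvalue of $T_N$ and one of $T_{N+1}$. These matrices have no common eigenvalue, so one of them, say $T_{N_k}$, has $k^3$ eigenvalues outside $\supp\mu$. Let $\chi_k:\R\to[0,1]$ be continuous, equal to $1$ at these eigenvalues and to $0$ on $\supp\mu$. The continuous potential $V=V_0+\sum_kk^{-2}\chi_k$ has the same $\mu_V$, $Z$ and $\cI(\mu)$ as $V_0$, but $\cU_{N_k}(\mu)\ge k$.

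3. Assumption (H1) is needed to define $\cH$. We do not know how far it can be weakened in the statements about $\cU_N$.
\end{rem}

\subsection{The general sum rule}

Our main theorem identifies the oscillation that Theorem \ref{thm:gem} leaves open.

\begin{thm}\label{thm:main}
Let $V$ be admissible and let $\mu$ have compact, infinite support. If $\nu_N\to\nu$ weakly along an infinite set $\cN$, then
\[
\lim_{N\in\cN}\cH(T_N)=\cI(\mu)+\cI(\nu),
\]
where both sides may be infinite. If $\cI(\mu)<\infty$, then $\cI(\nu)\le C_V$.
\end{thm}

The term $\cI(\nu)$ can be read from the coefficients near the index $N$. Fix integers $L=L_N\le N/3$ tending to infinity, as slowly as one likes, and set
\begin{align}
\cB_N(T)={}&h_V+2\log a_N+\tfrac12\Big[\tr U(T_{[N-L,N]})+\tr U(T_{[N+2,N+L]})-\tr U(T_{[N-L,N+L]})\Big]\notag\\
&+\sum_{k=N-L}^{N}F(T_{[N-2L,N]})_{k,k}.\label{eq:B}
\end{align}

\begin{thm}\label{thm:general}
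Let $V$ be admissible and let $\mu$ have compact, infinite support contained in $\{V<\infty\}$. Then, in $[0,\infty]$,
\[
\cI(\mu)=\lim_{N\to\infty}\big[\cH(T_N)-\cB_N(T)\big]
=\lim_{N\to\infty}\big[\cU_N(\mu)-\cB_N(T)+\cB_N(T^V)\big].
\]
\end{thm}

\subsection{The multi-cut sum rule}

With finitely many cuts, a window of fixed size is enough. Assume
\begin{itemize}
\item[(FG)] $Z=I=[l_1,r_1]\cup\dots\cup[l_M,r_M]$ with $l_1<r_1<l_2<\dots<r_M$, and $\rho>0$ almost everywhere on $I$.
\end{itemize}
For polynomial $V$ the support is always a finite union of intervals (see \cite[Section 2.3]{GNR}), so by Proposition \ref{prop:pot} this is just the control condition $Z=I$.

Let $R(z)=\prod_j(z-l_j)(z-r_j)$. Choose $\sqrt R$ analytic off $I$ with $\sqrt{R(z)}\sim z^M$, and let $P$ be its polynomial part at infinity. For a polynomial $p$, write $p[z,x]=(p(z)-p(x))/(z-x)$, a polynomial in two variables. Define
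\begin{equation}\label{eq:PiN}
\Pi_N(z)=P[z,T]_{N+1,N+1},\qquad Q_N(z)=P(z)+2a_N^2\,\Pi_N[z,T_N]_{N,N}.
\end{equation}
These involve only the $a_k,b_k$ with $|k-N|\le M$. For $1\le j<M$, let $\gamma_{j,N}$ be the leftmost minimizer of $|\Pi_N|$ on $[r_j,l_{j+1}]$, and let $\sigma_{j,N}=(-1)^{M-j+1}\sgn Q_N(\gamma_{j,N})$. Finally, put
\begin{equation}\label{eq:R}
\cR_N(T)=2\log a_N+\frac12\sum_{j=1}^{M-1}\big(V(\gamma_{j,N})+\sigma_{j,N}F(\gamma_{j,N})\big)+\kappa_V,
\end{equation}
where $\kappa_V=h_V+\frac12c_V-\frac14\sum_{x\in\partial I}V(x)$.

\begin{thm}\label{thm:multi}
Let $V$ be admissible and satisfy {\rm(FG)}. For every $\mu$ with compact, infinite support we have, in $[0,\infty]$,
\[
\cI(\mu)=\lim_{N\to\infty}\big[\cH(T_N)-\cR_N(T)\big]
=\lim_{N\to\infty}\big[\cU_N(\mu)-\cR_N(T)+\cR_N(T^V)\big].
\]
\end{thm}

\begin{rem}
1. In the setting of \cite[Theorem 4.3]{GNR}, $\cI$ is the rate function for the random spectral measure. We thus obtain this rate function in terms of Jacobi coefficients, without conditioning the support to lie in $[-K,K]$. Where the rate is finite, the remainder of \cite[Theorem 4.4]{GNR} is $\xi_{N,K}=\cR_N(T^V)-\cR_N(T)+o(1)$.

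2. Consider the two-cut quartic $V(x)=x^4/4-vx^2/2$, $v>2$, of \cite[Remark 4.6]{GNR}. Here $\mu_V$ is the symmetric measure whose image under $x\mapsto x^2-v$ is $\mathrm{SC}$. We find $P=z^2-v$, $\Pi_N=z+b_{N+1}$ and $Q_N=z^2-v+2a_N^2$. Whenever $b_{N+1}^2\le v-2$,
\[
\cR_N(T)=2\log a_N+\frac{V(b_{N+1})}2+\frac{\sgn(2a_N^2+b_{N+1}^2-v)}{4}\int_2^{v-b_{N+1}^2}\!\sqrt{t^2-4}\,dt+\kappa_V .
\]
\end{rem}

\subsection{The sum rule without remainder}

Let $\omega_j$ be the mass of $[l_j,r_j]$ under the equilibrium measure of the set $I$, without external field.

\begin{cor}\label{cor:plain}
Let $V$ be admissible and satisfy {\rm(FG)}.
\begin{enumerate}
\item If $M=1$, then $\cU_N(\mu)\to\cI(\mu)$ for every $\mu$ with compact, infinite support.
\item If $M\ge2$, this fails for some $\mu$ with $\cI(\mu)<\infty$.
\item If $\omega_1,\dots,\omega_M$ are rationally independent, then $\frac1n\sum_{N=1}^n\cU_N(\mu)\to\cI(\mu)$ for every $\mu$ with compact, infinite support.
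\end{enumerate}
\end{cor}

For polynomial $V$, part 1 is \cite[Theorem 3.3]{GNR}, whose proof uses the control condition through the spectral large deviation principle. By Proposition \ref{prop:pot}, part 1 also applies to
\[
V(x)=p(x)-\kappa_-\log(x-b^-)-\kappa_+\log(b^+-x),\qquad p\text{ a polynomial},\quad\kappa_\pm\ge0,
\]
and to its confining analogue on a half-line, whenever $Z=I$ is an interval. This is the extension anticipated in the introduction of \cite{GNR}.

\section{Limit theorems}

Since $\tr U(T_N)=\int\log\det(x-T_N)^2\,d\mu_V(x)$ and $V=U+c_V+F$, we have the exact decomposition
\begin{equation}\label{eq:split}
\cH(T_N)=\int\log\big(4\pi^2\rho^2D_N^2\big)\,d\mu_V+\tr F(T_N).
\end{equation}
We state a limit theorem for each term and then deduce the sum rules. From now on $V$ is admissible.

\subsection{The bulk and the outliers}

Call a bounded two-sided matrix $J$ \emph{reflectionless} if
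\[
\im m_J>0\quad\text{and}\quad\tau_J\,\overline{m_J}=1\qquad\mu_V\text{-almost everywhere}.
\]
This forces $\alpha_0>0$.

\begin{thm}\label{thm:bulk}
If $T\to J$ along $\cN$, then
\[
\lim_{N\in\cN}\int\log\big(4\pi^2\rho^2D_N^2\big)\,d\mu_V=\cK(\mu_V\,|\,\mu)+\cK(\mu_V\,|\,\nu_J).
\]
If $\cK(\mu_V\,|\,\mu)<\infty$, then $J$ is reflectionless and all $\alpha_k$ are positive.
\end{thm}

\begin{thm}\label{thm:out}
We always have
\begin{equation}\label{eq:outlow}
\liminf_{N\to\infty}\tr F(T_N)\ge\sum_{\lambda\in\supp\mu}F(\lambda).
\end{equation}
If $\cI(\mu)<\infty$ and $T\to J$ along $\cN$, then the spectrum of $J$ lies in $Z$, and
\begin{align}
\lim_{N\in\cN}\tr F(T_N)&=\sum_{\lambda\in\supp\mu}F(\lambda)+\sum_{\lambda\in\supp\nu_J}F(\lambda),\label{eq:out1}\\
\lim_{N\in\cN}\sum_{k=N-L}^NF(T_{[N-2L,N]})_{k,k}&=\sum_{\lambda\in\supp\nu_J}F(\lambda).\label{eq:out2}
\end{align}
\end{thm}

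The proofs are given in Sections \ref{sec:bulk} and \ref{sec:out}.

\subsection{From limit theorems to sum rules}

We begin with a standard counting bound.

\begin{lem}\label{lem:count}
Let $A$ be a bounded symmetric tridiagonal matrix, and let $A_\Lambda$ be a block obtained by cutting $A$ at $q\in\{1,2\}$ places. For every bounded open interval $\Omega$,
\[
\rank\mathbf 1_\Omega(A_\Lambda)\le\rank\mathbf 1_\Omega(A)+q .
\]
\end{lem}

\begin{proof}
Write $\Omega=(c-s,c+s)$. In the range of $\mathbf 1_\Omega(A_\Lambda)$, the vectors vanishing at the cut ends of $\Lambda$ form a subspace of codimension at most $q$. A nonzero $u$ in this subspace, extended by zero, satisfies $\|(A-c)u\|=\|(A_\Lambda-c)u\|<s\|u\|$. Hence $\mathbf 1_\Omega(A)u\ne0$.
\end{proof}

\begin{lem}\label{lem:refl}
Let $J$ be reflectionless with spectrum in $Z$. Then
\begin{gather}
-1/G_J=2\pi i\,\alpha_0^2\,w_J\qquad\mu_V\text{-almost everywhere},\label{eq:Gw}\\
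\cK(\mu_V\,|\,\nu_J)=h_V+2\log\alpha_0+\int\log|G_J|\,d\mu_V,\label{eq:KG}
\end{gather}
and $\cI(\nu_J)\le C_V$.
\end{lem}

\begin{proof}
The Schur complement formula gives $-1/G_J=\alpha_0^2(m_J-1/\tau_J)$. Since $1/\tau_J=\overline{m_J}$ and $\im m_J=\pi w_J$, we get \eqref{eq:Gw}, and \eqref{eq:KG} follows.

By \eqref{eq:Gw}, $|G_J|=\im G_J$ holds $\mu_V$-almost everywhere. As $\int\im G_J\,dx\le\pi$, Jensen's inequality yields
\[
\int\log|G_J|\,d\mu_V\le\int\log(\pi\rho)\,d\mu_V=h_V-\log2 .
\]
Also $\alpha_0\le\min_{c\in\R}\|J-c\|\le\frac12\operatorname{diam}Z$. Finally, the spectrum of $J^-$ lies in the convex hull of $Z$, and by Lemma \ref{lem:count} it has at most one point in each gap of $Z$. These three bounds add up to $C_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every infinite subset of $\cN$ contains one along which $T$ has a right limit $J$, and then $\nu_J=\nu$. So we may assume that $T\to J$ along $\cN$. If $\cI(\mu)=\infty$, then \eqref{eq:split}, Theorem \ref{thm:bulk} and \eqref{eq:outlow} give $\cH(T_N)\to\infty$. If $\cI(\mu)<\infty$, insert Theorem \ref{thm:bulk} and \eqref{eq:out1} into \eqref{eq:split}. The bound on $\cI(\nu)$ is Lemma \ref{lem:refl}.
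\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gem}]
By Theorem \ref{thm:main} and compactness, all limit points of $\cH(T_N)$ in $[-\infty,\infty]$ lie in $[\cI(\mu),\cI(\mu)+C_V]$. Those of $\cH(T^V_N)$ lie in $[0,C_V]$. Subtracting gives the inequalities. If $\cI(\mu)<\infty$, then $V$ is finite on $\Delta$, so each $\cU_N(\mu)$ is finite. The equivalence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The second equality follows from the first, applied to $\mu$ and to $\mu_V$.

Suppose that $\cI(\mu)<\infty$ and $T\to J$ along $\cN$. By Cramer's rule, half the bracket in \eqref{eq:B} equals $\int\log|G_N|\,d\mu_V$, where $G_N(z)=(T_{[N-L,N+L]}-z)^{-1}_{N+1,N+1}$. By \eqref{eq:local} and Lemma \ref{lem:log}, this tends to $\int\log|G_J|\,d\mu_V$. Then \eqref{eq:KG} and \eqref{eq:out2} give $\cB_N(T)\to\cI(\nu_J)$. By Theorem \ref{thm:main}, $\cH(T_N)-\cB_N(T)\to\cI(\mu)$ along $\cN$. The limit does not depend on $\cN$, so the full sequence converges.

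Suppose now that $\cI(\mu)=\infty$. If $A$ is a finite block of $T$ and $A'$ arises by deleting one row and the corresponding column, eigenvalue interlacing gives
\[
|\tr f(A)-\tr f(A')|\le\Var(f;\Delta)+\sup_\Delta|f| .
\]
With $f=U$, this shows that the first line of \eqref{eq:B} is bounded above. With $f=F$, it shows that the second line is at most
\[
\tr F(T_{[N-2L,N]})\le\tr F(T_N)-\tr F(T_{N-2L-2})+O(1).
\]
Therefore
\[
\cH(T_N)-\cB_N(T)\ge\int\log(4\pi^2\rho^2D_N^2)\,d\mu_V+\tr F(T_{N-2L-2})-O(1).
\]
The right side tends to infinity by Theorem \ref{thm:bulk} and \eqref{eq:outlow}.
\end{proof}

\section{Proof of the bulk limit}\label{sec:bulk}

We prove Theorem \ref{thm:bulk} by attaching a boundary condition $\tau\in\C_+$ to the last site of $T_N$. Constant values of $\tau$ give a lower bound, and the true value $\tau_N$ gives an upper bound. All limits in this section are along $\cN$.

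\subsection{Complex boundary conditions}

For $\tau,z\in\C_+$, let $g_{N,\tau}(z)=(T_N-\tau e_Ne_N^*-z)^{-1}_{1,1}$. Since $(T_N-z)^{-1}_{1,N}=-1/D_N(z)$, the formula for a rank one perturbation gives
\begin{equation}\label{eq:rank1}
g_{N,\tau}(z)=(T_N-z)^{-1}_{1,1}+\frac{\tau}{D_N(z)^2\,(1-\tau m_N(z))}.
\end{equation}
By the Schur complement formula, the choice $\tau=\tau_N(z)$ produces $(T-z)^{-1}_{1,1}$. The functions $(T_N-x)^{-1}_{1,1}$, $D_N(x)$ and $m_N(x)$ are real on $\R$. Taking imaginary parts of boundary values, we get
\begin{equation}\label{eq:w}
w=\frac{\im\tau_N}{\pi D_N^2\,|1-\tau_Nm_N|^2}\qquad\text{almost everywhere}.
\end{equation}

\begin{lem}\label{lem:carmona}
Fix $\tau\in\C_+$. There are probability measures $\mu_{N,\tau}$, converging weakly to $\mu$, whose absolutely continuous parts have density
\[
\frac{\im\tau}{\pi D_N^2\,|1-\tau m_N|^2}.
\]
\end{lem}

\begin{proof}
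The matrix $T_N-\tau e_Ne_N^*-z$ has imaginary part at most $-\im z$. Hence $g_{N,\tau}$ is a Herglotz function bounded by $1/\im z$, and $g_{N,\tau}(z)\sim-1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure $\mu_{N,\tau}$, whose density is read from \eqref{eq:rank1}. For $|z|>\|T\|+|\tau|$, the Neumann series of $g_{N,\tau}(z)$ and $(T-z)^{-1}_{1,1}$ have a common geometric majorant and the same first $N$ terms. So $g_{N,\tau}(z)\to(T-z)^{-1}_{1,1}$ for such $z$, and then on all of $\C_+$ by Vitali's theorem. This implies weak convergence.
\end{proof}

For $\tau\in\C_+$ and $\im m\ge0$ we have $|1-\tau m|^2=|1-\tau\overline m|^2+4\im\tau\im m$. It follows that
\begin{equation}\label{eq:sup}
\sup_{\tau\in\C_+}\frac{\im\tau}{|1-\tau m|^2}=\frac1{4\im m}.
\end{equation}
If $\im m>0$, the supremum is attained only at $\tau=1/\overline m$. If $m$ is real, both sides are infinite.

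\subsection{The lower bound}

For $\tau\in\C_+$ put
\[
\phi_\tau=\log\frac{\im\tau}{\pi|1-\tau m_J|^2},\qquad\phi=-\log(4\pi^2w_J).
\]
We have $1-\tau m_N=-\tau(m_N-1/\tau)$, and the Herglotz functions $m_N-1/\tau$ converge to $m_J-1/\tau$. By Lemma \ref{lem:log}, $\phi_\tau\in L^1(\mu_V)$, and for every Borel set $B$,
\[
\int_B\log\frac{\im\tau}{\pi|1-\tau m_N|^2}\,d\mu_V\longrightarrow\int_B\phi_\tau\,d\mu_V .
\]
Apply Lemma \ref{lem:usc} to the measures $\mu_{N,\tau}$ with the weight $\rho\mathbf 1_B$. This gives
\begin{equation}\label{eq:lowB}
\liminf\int_B\log D_N^2\,d\mu_V\ge-\int_B\log w\,d\mu_V+\int_B\phi_\tau\,d\mu_V ,
\end{equation}
where the right side belongs to $(-\infty,\infty]$.

Let $(t_j)$ be dense in $\C_+$. Given $n$, partition $\R$ into Borel sets $B_1,\dots,B_n$ with $\phi_{t_j}=\max_{k\le n}\phi_{t_k}$ almost everywhere on $B_j$, and add the inequalities \eqref{eq:lowB} for the pairs $(B_j,t_j)$. By \eqref{eq:sup}, $\max_{k\le n}\phi_{t_k}$ increases to $\phi$ as $n\to\infty$. Monotone convergence gives $\int\phi\,d\mu_V>-\infty$ and
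\begin{equation}\label{eq:low}
\liminf\int\log D_N^2\,d\mu_V\ge-\int\log w\,d\mu_V+\int\phi\,d\mu_V .
\end{equation}
After adding $2h_V$, the right side becomes $\cK(\mu_V\,|\,\mu)+\cK(\mu_V\,|\,\nu_J)$. This proves the theorem when $\cK(\mu_V\,|\,\mu)=\infty$.

\subsection{The upper bound}

Now let $\cK(\mu_V\,|\,\mu)<\infty$, so that $\log w\in L^1(\mu_V)$. By \eqref{eq:w},
\[
\int\log D_N^2\,d\mu_V=-\int\log w\,d\mu_V+\int\log\frac{\im\tau_N}{\pi}\,d\mu_V-\int\log|1-\tau_Nm_N|^2\,d\mu_V .
\]
Write $1-\tau_Nm_N=-m_N(\tau_N-1/m_N)$. Both $m_N$ and $\tau_N-1/m_N$ are Herglotz functions, and so are their limits, even if $\tau_J=0$. By Lemma \ref{lem:log}, the last integral converges to the finite number $\int\log|1-\tau_Jm_J|^2d\mu_V$. Lemma \ref{lem:usc} applies to the middle integral. Hence
\begin{equation}\label{eq:up}
\limsup\int\log D_N^2\,d\mu_V\le-\int\log w\,d\mu_V+\int\phi_*\,d\mu_V,\qquad
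\phi_*=\log\frac{\im\tau_J}{\pi|1-\tau_Jm_J|^2},
\end{equation}
and $\int\phi_*\,d\mu_V<\infty$. Comparing with \eqref{eq:low}, we find
\[
-\infty<\int\phi\,d\mu_V\le\int\phi_*\,d\mu_V<\infty .
\]
But $\phi_*\le\phi$ by \eqref{eq:sup}. So $\phi_*=\phi\in\R$ holds $\mu_V$-almost everywhere, and the bounds \eqref{eq:low} and \eqref{eq:up} coincide. This proves the limit. The case of equality in \eqref{eq:sup} shows that $J$ is reflectionless, so $\alpha_0>0$. The same argument along $\cN+k$ gives $\alpha_k>0$. \qed

\section{Proof of the outlier limit}\label{sec:out}

We prove Theorem \ref{thm:out}. The spectral measures of $(T_N,e_1)$ converge weakly to $\mu$. So each neighborhood of a point of $\supp\mu$ contains an eigenvalue of $T_N$ for all large $N$. Since $F$ is nonnegative and lower semicontinuous, \eqref{eq:outlow} follows.

Assume from now on that $\cI(\mu)<\infty$ and $T\to J$ along $\cN$. Then $I\subset\Delta\subset\{V<\infty\}$, so $F$ is continuous and of bounded variation on $\Delta$ and has a zero there. Each point of $\supp\mu$ with $F>0$ is isolated, hence a simple eigenvalue of $T$. Thus
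\[
\tr F(T)=\sum_{\lambda\in\supp\mu}F(\lambda)<\infty .
\]
In particular $F(T)_{k,k}\to0$. By \eqref{eq:local}, the nonnegative operator $F(J)$ has zero diagonal. So $F(J)=0$, and the spectrum of $J$ lies in $Z$. By Lemma \ref{lem:count}, the spectrum of $J^-$ outside $Z$ consists of isolated simple eigenvalues. By Theorem \ref{thm:bulk}, $e_0$ is cyclic for $J^-$. Hence $\tr F(J^-)=\sum_{\lambda\in\supp\nu_J}F(\lambda)$.

\subsection{Eigenvalues with small penalty}

Let $F_\varepsilon=\min(F,\varepsilon)$ and $n(t)=\#\{x\in\Delta:F(x)=t\}$. By Banach's indicatrix theorem, $\int_0^\infty n(t)\,dt=\Var(F;\Delta)<\infty$. For $t>0$, each component of $\{x\in\Delta:F(x)>t\}$ is a relatively open interval with an endpoint where $F=t$. So there are at most $2n(t)$ components. For every block $T_\Lambda$, Lemma \ref{lem:count} gives
\begin{equation}\label{eq:eta}
\tr F_\varepsilon(T_\Lambda)=\int_0^\varepsilon\rank\mathbf 1_{\{F>t\}}(T_\Lambda)\,dt
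\le\tr F_\varepsilon(T)+4\int_0^\varepsilon n(t)\,dt=:\eta(\varepsilon).
\end{equation}
The same bound holds for $T$ itself and, since $F(J)=0$, for $J^-$. By dominated convergence, $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.

\subsection{Passing to the limit}

Extend $(F-\varepsilon)^+$ from $\Delta$ to $\R$ by constants, and mollify it on a small enough scale. We obtain a smooth $f$ which, on $\Delta$, differs from $(F-\varepsilon)^+$ by at most $\varepsilon/2$ and vanishes where $F\le\varepsilon/2$. Therefore
\begin{equation}\label{eq:Ff}
|F-f|\le2F_\varepsilon\qquad\text{on }\Delta .
\end{equation}
In particular $|f|\le3F$, so $\sum_k|f(T)_{k,k}|<\infty$. Let $E_j$ be the uniform distance on $\Delta$ from $f$ to the polynomials of degree at most $j$. By Jackson's theorem, $\sum_jE_j<\infty$.

Take either $\Lambda=[1,N]$ and $0\le j<N$, or $\Lambda=[N-2L,N]$ and $0\le j\le L$. Put
\[
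d_{N,j}=f(T_\Lambda)_{N-j,N-j}-f(T)_{N-j,N-j}.
\]
A nearest-neighbor path of length at most $j$ in the positive integers, started at $N-j$, stays in $\Lambda$. So the analogous difference vanishes for polynomials of degree at most $j$, and $|d_{N,j}|\le2E_j$. For fixed $j$, \eqref{eq:local} gives $d_{N,j}\to f(J^-)_{-j,-j}$. By dominated convergence, $\sum_jd_{N,j}\to\tr f(J^-)$. In the two cases this means
\[
\tr f(T_N)\to\tr f(T)+\tr f(J^-),\qquad
\sum_{k=N-L}^Nf(T_{[N-2L,N]})_{k,k}\to\tr f(J^-).
\]
By \eqref{eq:eta} and \eqref{eq:Ff}, replacing $f$ by $F$ changes each of these five terms by at most $2\eta(\varepsilon)$. Letting $\varepsilon\to0$ proves \eqref{eq:out1} and \eqref{eq:out2}. \qed

\section{Proof of the multi-cut sum rule}

Assume (FG). Let $\cT$ be the set of reflectionless two-sided matrices with spectrum in $I$ and all $\alpha_k>0$. Since $\rho>0$ almost everywhere on $I$, this is the usual isospectral torus of $I$. By Theorems \ref{thm:bulk} and \ref{thm:out}, it contains every right limit of $T$ when $\cI(\mu)<\infty$.

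\subsection{The spectral functional on the isospectral torus}

The description of $\nu_J$ in the next lemma is classical \cite{SY,Teschl}. We include the argument in order to fix the signs.

\begin{lem}\label{lem:torus}
For $J\in\cT$, let $\Pi(z)=P[z,J]_{1,1}$ and $Q(z)=P(z)+2\alpha_0^2\,\Pi[z,J^-]_{0,0}$. Then $\Pi(z)=\prod_{j<M}(z-\gamma_j)$ with $\gamma_j\in[r_j,l_{j+1}]$. With $\sigma_j=(-1)^{M-j+1}\sgn Q(\gamma_j)$, we have
\begin{gather}
\alpha_0^2\,\nu_J=\frac{\sqrt{|R(x)|}}{2\pi|\Pi(x)|}\mathbf 1_I(x)\,dx+\sum_{j:\,\sigma_j=1}\frac{\sqrt{|R(\gamma_j)|}}{|\Pi'(\gamma_j)|}\,\delta_{\gamma_j},\label{eq:nuJ}\\
\cI(\nu_J)=2\log\alpha_0+\frac12\sum_{j=1}^{M-1}\big(V(\gamma_j)+\sigma_jF(\gamma_j)\big)+\kappa_V .\label{eq:InuJ}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:Gw}, $\arg G_J=\pi/2$ almost everywhere on $I$. Off $I$, the function $G_J$ is real and strictly increasing on each interval. It is positive to the left of $I$ and negative to the right. So there are $\gamma_j\in[r_j,l_{j+1}]$ with $G_J<0$ on $(r_j,\gamma_j)$ and $G_J>0$ on $(\gamma_j,l_{j+1})$. A bounded harmonic function on $\C_+$ is determined by its boundary values. Comparing arguments, and then the behavior at infinity, we get $G_J=-\prod_j(z-\gamma_j)/\sqrt R$. The polynomial part of $-\sqrt R\,G_J$ at infinity is $P[z,J]_{1,1}$, so the product equals $\Pi$.

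Let $\tilde\nu$ be the spectral measure of $(J_{[2,\infty)},e_2)$ and $\tilde m$ its Stieltjes transform. The Schur complement formula reads
\[
\sqrt R/\Pi=-1/G_J=z-\beta_1+\alpha_0^2m_J+\alpha_1^2\tilde m .
\]
Hence $\alpha_0^2\nu_J+\alpha_1^2\tilde\nu$ consists of the density $\sqrt{|R|}/(\pi|\Pi|)$ on $I$ and of an atom of mass $\sqrt{|R(\gamma_j)|}/|\Pi'(\gamma_j)|$ at each $\gamma_j\notin I$. By \eqref{eq:Gw}, each of the two measures carries half of the density. They cannot share an atom $\gamma_j$. Otherwise we could scale the two half-line eigenvectors $u,\tilde u$ so that $\alpha_0u_0+\alpha_1\tilde u_2=0$ and join them by a zero at site $1$, which would make $\gamma_j\notin I$ an eigenvalue of $J$.

Since the densities cancel,
\[
\sqrt R-2\alpha_0^2\,\Pi\,m_J=\Pi\cdot(z-\beta_1+\alpha_1^2\tilde m-\alpha_0^2m_J)
\]
is a polynomial. Taking polynomial parts on the left shows that it is $Q$. For $\gamma_j\notin I$ we thus have $Q(\gamma_j)=-\sqrt{R}(\gamma_j)$ if the atom belongs to $\nu_J$, and $Q(\gamma_j)=\sqrt{R}(\gamma_j)$ otherwise. The sign of $\sqrt R$ on the $j$th gap is $(-1)^{M-j}$, so $\sigma_j=1$ in the first case and $\sigma_j=-1$ in the second. This proves \eqref{eq:nuJ}.

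By \eqref{eq:KG} and \eqref{eq:nuJ},
\[
\cI(\nu_J)=h_V+2\log\alpha_0+\frac12\sum_jU(\gamma_j)-\frac14\sum_{x\in\partial I}U(x)+\sum_j\frac{1+\sigma_j}2F(\gamma_j).
\]
Substituting $U=V-F-c_V$, with $F=0$ on $\partial I$, gives \eqref{eq:InuJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Again it suffices to prove the first equality. The sequence $\cR_N(T)$ is bounded above, so the case $\cI(\mu)=\infty$ follows from Theorem \ref{thm:main}.

Let $\cI(\mu)<\infty$ and $T\to J$ along $\cN$. Then $\Pi_N\to\Pi$ and $Q_N\to Q$ coefficientwise. Since $\gamma_j$ is the only zero of $\Pi$ in $[r_j,l_{j+1}]$, we have $\gamma_{j,N}\to\gamma_j$. If $\gamma_j\notin I$, then $Q(\gamma_j)\ne0$ and $\sigma_{j,N}=\sigma_j$ eventually. If $\gamma_j\in I$, then $F(\gamma_{j,N})\to0$. In both cases $\sigma_{j,N}F(\gamma_{j,N})\to\sigma_jF(\gamma_j)$. So $\cR_N(T)\to\cI(\nu_J)$ by \eqref{eq:InuJ}, and Theorem \ref{thm:main} gives $\cH(T_N)-\cR_N(T)\to\cI(\mu)$ along every such $\cN$.
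\end{proof}

\subsection{Proof of Corollary \ref{cor:plain}}

If $\cI(\mu)=\infty$, then $\cU_N(\mu)\to\infty$ by Theorem \ref{thm:gem}. So only $\cI(\mu)<\infty$ needs attention.

\emph{Part 1.} For $M=1$, \eqref{eq:nuJ} shows that $\nu_J$ is the semicircle law $\nu$ on $I$ for every $J\in\cT$. Hence $\cH(T_N)\to\cI(\mu)+\cI(\nu)$ and $\cH(T^V_N)\to\cI(\nu)<\infty$. Subtract.

For the other two parts we use the following known facts \cite{SY,CSZ1,Teschl}. Every choice of points $\gamma_j$ in the open gaps and of signs $\sigma_j=\pm1$ occurs for some $J\in\cT$. In the topology of entrywise convergence, $\cT$ is homeomorphic to $(\R/\Z)^{M-1}$, in such a way that the shift $S$ of the coefficients becomes translation by $\omega=(\omega_1,\dots,\omega_{M-1})$.

\emph{Part 2.} Choose $J,J'\in\cT$ with the same points $\gamma_j\notin I$ and the same signs, except that $\sigma_1=1$ and $\sigma_1'=-1$. Comparing total masses in \eqref{eq:nuJ} gives $\alpha_0>\alpha_0'$, so $\cI(\nu_J)>\cI(\nu_{J'})$ by \eqref{eq:InuJ}. Let $\mu,\mu'$ have Jacobi matrices $T=J_{[1,\infty)}$ and $T'=J'_{[1,\infty)}$. The reflection $k\mapsto1-k$ preserves $\cT$, so $\cI(\mu)$ and $\cI(\mu')$ are finite by Lemma \ref{lem:refl}. Along a sequence with $N\omega\to0$ in $(\R/\Z)^{M-1}$, we have $T\to J$ and $T'\to J'$. There
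\[
\cU_N(\mu)-\cU_N(\mu')\longrightarrow\cI(\mu)-\cI(\mu')+\cI(\nu_J)-\cI(\nu_{J'})\ne\cI(\mu)-\cI(\mu').
\]
So the identity fails for $\mu$ or for $\mu'$.

\emph{Part 3.} The function $\Psi(J)=\cI(\nu_J)$ is continuous on $\cT$, by \eqref{eq:InuJ} and the argument in the proof of Theorem \ref{thm:multi}. Extend $T$ by zeros to a two-sided matrix. Extend $\Psi$ continuously to the compact space of two-sided coefficient sequences bounded by $\|T\|$. By Theorem \ref{thm:main}, $\cH(T_N)-\Psi(S^NT)\to\cI(\mu)$. Every weak limit point of $\frac1n\sum_{N\le n}\delta_{S^NT}$ is a shift-invariant probability measure on $\cT$. Since $1,\omega_1,\dots,\omega_{M-1}$ are rationally independent, it is the Haar measure $dJ$. Thus
\[
\frac1n\sum_{N=1}^n\cH(T_N)\longrightarrow\cI(\mu)+\int_{\cT}\Psi\,dJ .
\]
Subtracting the same relation for $\mu_V$ finishes the proof. \qed

\appendix
\section{Appendix: Preliminaries on logarithmic integrals}

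In the two lemmas, $g\ge0$ has compact support and $g\log^+g\in L^1(\R)$. The first rests on the classical argument of Kolmogorov and Zygmund for conjugate functions.

\begin{lem}\label{lem:log}
There is a constant $C_g$ such that every Herglotz function $f$ satisfies
\[
\int g\,\big|\log|f|\big|\,dx\le C_g\big(|f(i)|^{1/2}+|f(i)|^{-1/2}\big).
\]
If Herglotz functions $f_n$ converge pointwise on $\C_+$ to a Herglotz function $f$, then $\int g\log|f_n|\,dx\to\int g\log|f|\,dx$.
\end{lem}

\begin{proof}
Let $d\vartheta=dx/(\pi(1+x^2))$ and $u=\log|f|$ on $\R$. The positive harmonic functions $\re(-if)^{\pm1/2}$ dominate $|f|^{\pm1/2}/\sqrt2$. A positive harmonic function dominates the Poisson integral of its boundary values, so
\begin{equation}\label{eq:exp}
\int e^{|u|/2}\,d\vartheta\le\sqrt2\,\big(|f(i)|^{1/2}+|f(i)|^{-1/2}\big).
\end{equation}
The first claim follows from Young's inequality $st\le s\log^+s+e^t$ for $s,t\ge0$.

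By \eqref{eq:exp}, the functions $u_n=\log|f_n|$ are bounded in $L^2(\vartheta)$. Since $\log f_n$ has bounded imaginary part, its transplant to the disc lies in $H^2$. So $\log|f_n(z)|$ is the Poisson integral of $u_n$, and likewise for $f$. The Poisson kernels span a dense subspace of $L^2(\vartheta)$, hence $u_n\to u$ weakly. This proves the second claim for $g\mathbf 1_{\{g\le K\}}$. For the rest, Young's inequality and the Cauchy--Schwarz inequality give
\[
\frac14\int_{\{g>K\}}g|u_n|\,dx\le\int_{\{g>K\}}g\log^+g\,dx+|\{g>K\}|^{1/2}\Big(\int_{\supp g}e^{|u_n|/2}dx\Big)^{1/2}.
\]
By \eqref{eq:exp}, this tends to $0$ as $K\to\infty$, uniformly in $n$.
\end{proof}

\begin{lem}\label{lem:usc}
Let finite positive measures $\lambda_n$ converge weakly to $\lambda$, and let $v_n,v$ be the densities of their absolutely continuous parts. Then
\[
\limsup_{n\to\infty}\int g\log v_n\,dx\le\int g\log v\,dx<\infty .
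\]
\end{lem}

\begin{proof}
We may assume that $\sigma=g\,dx$ is a probability measure. For $\lambda\ne0$,
\[
\int g\log v\,dx=\int g\log g\,dx+\log\lambda(\R)-\cK\big(\sigma\,|\,\lambda/\lambda(\R)\big),
\]
and similarly for $\lambda_n$. The relative entropy $\cK$ of two probability measures is nonnegative and weakly lower semicontinuous \cite[Lemmas 1.4.1 and 1.4.3]{DE}. This gives the claim when $\lambda\neq0$. When $\lambda=0$, the same formula shows that the left side is $-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pot}]
1. Only (H1) needs proof. After an affine change of variable, the convex hull of $I$ is $[-1,1]$. The function $V(\cos\theta)=\sum_{k\ge0}v_k\cos k\theta$ is absolutely continuous with derivative in $L^2$, so $\sum k^2v_k^2<\infty$. For a probability measure $\sigma$ on $[-1,1]$, let $t_k=\int\cos(k\arccos x)\,d\sigma$ be the Fourier coefficients of its symmetric lift to the circle. The Fourier expansion of the logarithmic kernel gives
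\[
\mathcal E(\sigma)=v_0+\log2+\sum_{k\ge1}\big(v_kt_k+2t_k^2/k\big).
\]
Take $\sigma=\mu_V$, which has finite energy. For $0<s<1$, Poisson smoothing of the lift produces a probability measure with coefficients $s^kt_k$. Put $A_s=\sum_k(1-s^k)t_k^2/k<\infty$. By minimality and the Cauchy--Schwarz inequality,
\[
2A_s\le2\sum_k(1-s^{2k})\frac{t_k^2}k\le\sum_k(1-s^k)|v_kt_k|\le A_s^{1/2}\Big((1-s)\sum_kk^2v_k^2\Big)^{1/2}.
\]
So $4A_s/(1-s)\le\sum k^2v_k^2$, and letting $s\to1$ gives $\sum t_k^2<\infty$. Thus $\mu_V$ has a density with $\int\rho^2\sqrt{1-x^2}\,dx<\infty$. By H\"older's inequality,
\[
\int\rho^{6/5}dx\le\Big(\int\rho^2\sqrt{1-x^2}\,dx\Big)^{3/5}\Big(\int_{-1}^1(1-x^2)^{-3/4}dx\Big)^{2/5}<\infty,
\]
which implies (H1).

2. Continuity follows from Lemma \ref{lem:log}, applied to $f(z)=z-\zeta$ with $\im\zeta\le0$, and from $U(\overline\zeta)=U(\zeta)$. Now take $x_1<y_1<\dots<x_n<y_n$ in an interval of length $\ell$, and let $f(z)=\prod_j(z-y_j)/(z-x_j)$. Its argument is the total angle under which the intervals $[x_j,y_j]$ are seen from $z$, so $f$ is a Herglotz function. Also $|\log|f(i)||\le\ell/2$. By Lemma \ref{lem:log},
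\[
\Big|\sum_j\big(U(y_j)-U(x_j)\big)\Big|=2\,\Big|\int\log|f|\,d\mu_V\Big|
\]
is bounded in terms of $\rho$ and $\ell$ only. This bounds the positive and the negative variation of $U$.

3. Near an interior point of $I$, extend $V$ holomorphically. The function $U-\re V+c_V$ is harmonic above the real axis, continuous up to it and zero on it. By Schwarz reflection it extends harmonically across the axis. Therefore $2\pi\rho(x)=\lim_{y\downarrow0}\partial_yU(x+iy)$ agrees almost everywhere with a real analytic function inside each interval of $I$. This function is not identically zero there, so its zeros are isolated.
\end{proof}

\end{document}
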